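\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title[The resolution of the free orthogonal quantum group]{A short proof of the resolution of the free orthogonal quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Cz{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We give a short proof, using only linear algebra, that the Collins--H\"artel--Thom complex is a free resolution of the counit of $A_o(n)$. Its exactness is read off, by an induction on the degree, from the tensor square of one short exact sequence of vector spaces. Neither Gr\"obner bases nor monoidal equivalences are needed. We then recover Poincar\'e duality and the vanishing of the $\ell^2$ Betti numbers.
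\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A=A_o(n)$ be the free orthogonal quantum group, that is, the unital complex algebra generated by the entries of an $n\times n$ matrix $u=(u_{ij})$ subject to
\[ uu^t=1\quad\mbox{and}\quad u^tu=1. \]
It is a Hopf $*$-algebra in which the $u_{ij}$ are self-adjoint, and its counit is given by $\varepsilon(u_{ij})=\delta_{ij}$. We regard the space $M_nA$ of $n\times n$ matrices over $A$ as a free left $A$-module on the matrix units $e_{ij}$.

The purpose of this note is to give an elementary proof of the main theorem of Collins, H\"artel and Thom \cite[Theorem 1.1]{CHT}.

\begin{theorem}
\label{main}
For $n\geq 2$, the sequence $C_*\to\Cz$ of left $A$-modules
\[ 0\longrightarrow A\xrightarrow{\ \phi_1\ } M_nA\xrightarrow{\ \phi_2\ } M_nA\xrightarrow{\ \phi_3\ } A\xrightarrow{\ \varepsilon\ }\Cz\longrightarrow 0 \]
with
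\[ \phi_1(a)=a(u-1),\qquad \phi_2(X)=X+X^tu,\qquad \phi_3(X)=\sum_{i,j}X_{ij}(u_{ij}-\delta_{ij}) \]
is exact.
\end{theorem}

Since $\phi_2(e_{ik})=e_{ik}+\sum_j u_{ij}e_{kj}$, these are the maps of \cite{CHT} in matrix notation. The statement there also allows $n=1$, but this value has to be excluded: in $A_o(1)=\Cz[u]/(u^2-1)$ we have $1+u\neq0$ and $\phi_1(1+u)=0$.

We know of two earlier proofs. In \cite{CHT}, the hard equality $\ker\phi_2=\im\phi_1$ is referred to the Gr\"obner basis computations of H\"artel's thesis \cite{Ha}. Bichon \cite{Bi13} later found a simpler and more conceptual proof. He checks exactness for $\mathcal O(SL_q(2))$, equips the complex with a Yetter--Drinfeld structure, and transports it along the monoidal equivalence of \cite{Bi03} by means of Hopf--Galois theory. His method covers the quantum group of any non-degenerate bilinear form, whereas we only consider $A_o(n)$.

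Our proof, which is complete in section \ref{exact} and quotes no outside result, stays inside the algebra $A$. The leading terms of elements of $A$ live in $B\otimes B$, where $B$ is the algebra with the single relation $\sum_i x_i^2=0$. The leading term of $\phi_2$ sees only one of the two tensor factors. However, $\phi_2=1+\theta$ with $\theta$ invertible, and the map $1+\theta^{-1}$, which has the same kernel and image, sees the other factor. The hard equality then comes down to the identity
\[ (K\otimes W)\cap(W\otimes K)=K\otimes K \]
for a subspace $K$ of a vector space $W$.

The ingredients have precedents, although we prove all of them. The sequence \eqref{koszul} below is the Koszul resolution for $B$, see \cite{Zh}. The relations of Lemma \ref{fock} are a form of Wenzl's recursion \cite{We}, and appear in the work of Habbestad and Neshveyev \cite[Section 1]{HN}. Lemma \ref{graded} is also a consequence of Banica's description \cite{Ba} of the corepresentations of $A$; we obtain it by the classical device of writing down the regular module. The map $1+\theta^{-1}$ occurs in \cite{CHT} through the elements called $l_{ik}$ there. The operator $\theta$, and its interplay with ascending and descending edges, is central to Vergnioux's study of quantum Cayley trees \cite{Ve05}. What we contribute is the leading term argument that derives Theorem \ref{main} from these elementary facts.

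In section \ref{duality} we recall how Poincar\'e duality follows. In section \ref{ell2} we recover the second result of \cite{CHT}, which was deduced there from a theorem of Vergnioux \cite{Ve12}.

\begin{theorem}
\label{betti}
For $n\geq2$ and $k\geq0$, we have $\beta^{(2)}_k(A_o(n))=0$.
\end{theorem}

\section{Exactness of the resolution of $A_o(n)$}
\label{exact}

Let $T=\Cz\langle x_1,\dots,x_n\rangle$, let $J$ be the ideal generated by $\sum_i x_i^2$, and put $B=T/J$. These are graded by the length of words, and components of negative degree are zero. We write $S_i$ for right multiplication by $x_i$ on $B$. For $d\geq0$ we put $W_d=(B_d)^{\oplus n}$ and consider
\begin{equation}
\label{koszul}
0\longrightarrow B_{d-1}\xrightarrow{\ \iota\ }W_d\xrightarrow{\ m\ }B_{d+1}\longrightarrow0,
\end{equation}
where $\iota(b)=(S_ib)_i$ and $m((b_i)_i)=\sum_i S_ib_i$. Since
\[ J_{d+1}=\sum_i J_d\,x_i+T_{d-1}\sum_i x_i^2, \]
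the map $m$ is onto and its kernel is $K_d:=\iota(B_{d-1})$.

We give $B_0=\Cz$ its usual inner product and, inductively, $B_{d+1}$ the inner product for which $m$ is isometric on $K_d^\perp\subset W_d$. Thus $mm^*=1$, and $m^*m$ is the orthogonal projection onto $K_d^\perp$. The defining relation of $B$, its adjoint, and $mm^*=1$ read
\begin{equation}
\label{easy}
\sum_i S_iS_i=0,\qquad \sum_i S_i^*S_i^*=0,\qquad \sum_i S_iS_i^*=1\ \mbox{ on $B_d$ for $d\geq1$}.
\end{equation}
Finally, let $\lambda_0=0$ and $\lambda_{d+1}=1/(n-\lambda_d)$. Because $n\geq2$, all these numbers are defined and lie in $[0,1)$. This is the only use of the hypothesis on $n$.

\begin{lemma}
\label{fock}
The sequence \eqref{koszul} is exact, and on $B_d$ we have
\[ {\rm(a)}\quad S_i^*S_k+\lambda_dS_iS_k^*=\delta_{ik},\qquad\qquad {\rm(b)}\quad \lambda_{d+1}\sum_i S_i^*S_i=1. \]
\end{lemma}

\begin{proof}
For $d=0$, (a) says that $m^*m=1$ on $W_0$, which holds as $K_0=0$. Assume (a) in degree $d$. Summing over $i=k$ and using \eqref{easy} (or $\lambda_0=0$) gives $\sum_i S_i^*S_i=n-\lambda_d$, which is (b). In other words, $\lambda_{d+1}\iota^*\iota=1$ on $B_d$. Hence $\iota$ is injective on $B_d$, and $\lambda_{d+1}\iota\iota^*$ is the orthogonal projection onto $K_{d+1}$. It follows that $m^*m+\lambda_{d+1}\iota\iota^*=1$ on $W_{d+1}$, and the $(i,k)$ entry of this identity is (a) in degree $d+1$.
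\end{proof}

Next we identify the leading terms of elements of $A$. Let $A_d$ be the span of the products of at most $d$ generators, with $A_{-1}=0$. Let $G$ be the graded subalgebra of $B\otimes B$ with components $G_d=B_d\otimes B_d$, and let $v$ be the matrix with entries $v_{ij}=x_i\otimes x_j\in G_1$.

\begin{lemma}
\label{graded}
For each $d\geq0$ there is a linear surjection $\sigma_d\colon A_d\to G_d$ with kernel $A_{d-1}$ such that
\[ \sigma_d(u_{i_1j_1}\cdots u_{i_dj_d})=v_{i_1j_1}\cdots v_{i_dj_d}. \]
In particular, $\sigma_{d+1}(au_{ij})=\sigma_d(a)v_{ij}$ for $a\in A_d$.
\end{lemma}

\begin{proof}
Define operators $U_{ij}$ on $G$ by
\[ U_{ij}=S_i\otimes S_j+\lambda_d\,S_i^*\otimes S_j^*\quad\mbox{on } G_d. \]
Expand $\sum_j U_{ij}U_{kj}$ on $G_d$. By \eqref{easy}, the terms which change the degree by $\pm2$ vanish. By \eqref{easy} and Lemma \ref{fock}, the remaining ones give
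\begin{align*}
\sum_j U_{ij}U_{kj}
&=S_i^*S_k\otimes\lambda_{d+1}\sum_j S_j^*S_j+\lambda_dS_iS_k^*\otimes\sum_j S_jS_j^*\\
&=(S_i^*S_k+\lambda_dS_iS_k^*)\otimes1=\delta_{ik}.
\end{align*}
Exchanging the tensor factors gives $\sum_j U_{ji}U_{jk}=\delta_{ik}$. The relations of $A$ are stable under reversal of products, so $g\cdot u_{ij}=U_{ij}g$ makes $G$ a right $A$-module.

For $a\in A_d$, let $\sigma_d(a)$ be the component of $1\cdot a$ in $G_d$. The operator $U_{ij}$ is right multiplication by $v_{ij}$ plus a term which lowers the degree. So $\sigma_d$ vanishes on $A_{d-1}$ and takes the stated values on products of length $d$. In particular it is onto.

To find its kernel, identify $T_d\otimes T_d$ with the space of formal linear combinations of words of length $d$ in the letters $u_{ij}$, by letting $x_{i_1}\cdots x_{i_d}\otimes x_{j_1}\cdots x_{j_d}$ correspond to $u_{i_1j_1}\cdots u_{i_dj_d}$. This space maps onto $A_d/A_{d-1}$, and the composite with $\sigma_d$ is the quotient map $T_d\otimes T_d\to B_d\otimes B_d$. The kernel of the latter is $J_d\otimes T_d+T_d\otimes J_d$, which is spanned by the expressions
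\[ p\Big(\sum_j u_{ji}u_{jk}\Big)q\quad\mbox{and}\quad p\Big(\sum_j u_{ij}u_{kj}\Big)q, \]
where $p,q$ are words of total length $d-2$. In $A$ both are equal to $\delta_{ik}\,pq\in A_{d-1}$. Hence $\sigma_d$ is injective on $A_d/A_{d-1}$.
\end{proof}

The last lemma is the leading term version of Theorem \ref{main}. For $X\in M_nG$ we set $\alpha(X)=X^tv$ and $\alpha'(X)=(Xv^t)^t$.

\begin{lemma}
\label{square}
Let $d\geq 0$, $X\in M_nG_d$ and $g\in G_d$.
\begin{enumerate}
\item[(i)] If $\sum_{i,j}X_{ij}v_{ij}=0$, then $X\in\alpha(M_nG_{d-1})+\alpha'(M_nG_{d-1})$.
\item[(ii)] If $\alpha(X)=\alpha'(X)=0$, then $X=hv$ for some $h\in G_{d-1}$.
\item[(iii)] If $gv=0$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $W_d\otimes W_d$ with $M_nG_d$ by $b\otimes c\mapsto(b_i\otimes c_j)_{i,j}$. Then
\[ \sum_{i,j}X_{ij}v_{ij}=(m\otimes m)(X)\quad\mbox{and}\quad gv=(\iota\otimes\iota)(g). \]
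The $(k,j)$ entry of $\alpha(b\otimes c)$ is $m(b)\otimes c_kx_j$. Thus $\alpha$ is the composite
\[ W_d\otimes W_d\xrightarrow{\ m\otimes1\ }B_{d+1}\otimes W_d\cong W_{d+1}\otimes B_d\xrightarrow{\ 1\otimes\iota\ }W_{d+1}\otimes W_{d+1}, \]
where the two middle spaces are both identified with $(B_{d+1}\otimes B_d)^{\oplus n}$. The first arrow is onto and the last is injective. So, on $M_nG_d$, the map $\alpha$ has kernel $K_d\otimes W_d$ and image $W_{d+1}\otimes K_{d+1}$. The $(i,k)$ entry of $\alpha'(b\otimes c)$ is $b_kx_i\otimes m(c)$, so in the same way $\alpha'$ has kernel $W_d\otimes K_d$ and image $K_{d+1}\otimes W_{d+1}$. Recalling that $K_0=0$, we see that the three assertions are, respectively,
\begin{gather*}
\ker(m\otimes m)=W_d\otimes K_d+K_d\otimes W_d,\\
(K_d\otimes W_d)\cap(W_d\otimes K_d)=K_d\otimes K_d,
\end{gather*}
and the injectivity of $\iota\otimes\iota$.
\end{proof}

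\begin{proof}[Proof of Theorem \ref{main}]
The map $\theta(X)=X^tu$ is a bijection of $M_nA$, with inverse $\theta^{-1}(X)=(Xu^t)^t$. Therefore
\[ \phi_2=1+\theta\quad\mbox{and}\quad\phi_2':=1+\theta^{-1}=\theta^{-1}\phi_2=\phi_2\theta^{-1} \]
have the same kernel and the same image. We have $\varepsilon\phi_3=0$, and
\[ \phi_3(\theta X)=\Tr\big(X^tu(u^t-1)\big)=-\phi_3(X),\qquad \theta\phi_1(a)=a(u^t-1)u=-\phi_1(a), \]
so the sequence is a complex. The counit is onto. Modulo $\im\phi_3$ we have $au_{ij}\equiv\delta_{ij}a$, so every $a\in A$ is congruent to $\varepsilon(a)$. Hence $\ker\varepsilon=\im\phi_3$.

We treat each of the three remaining places by induction on $d$, starting from $A_{-1}=0$. The maps $\sigma_d$ are applied to matrices entrywise, and Lemma \ref{graded} is used throughout.

Let $X\in M_nA_d$ with $\phi_3(X)=0$. Applying $\sigma_{d+1}$ shows that $\sigma_d(X)$ satisfies the hypothesis of Lemma \ref{square}(i). So there are $Y,Z\in M_nA_{d-1}$ with
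\[ \sigma_d(X)=\alpha(\sigma_{d-1}Y)+\alpha'(\sigma_{d-1}Z)=\sigma_d(\phi_2Y+\phi_2'Z). \]
Then $X-\phi_2Y-\phi_2'Z$ lies in $M_nA_{d-1}\cap\ker\phi_3$, and by induction $X\in\im\phi_2$.

Let $X\in M_nA_d$ with $\phi_2(X)=0$. Then also $\phi_2'(X)=0$, and applying $\sigma_{d+1}$ to both equations gives $\alpha(\sigma_dX)=\alpha'(\sigma_dX)=0$. By Lemma \ref{square}(ii) there is $a\in A_{d-1}$ with
\[ \sigma_d(X)=\sigma_{d-1}(a)v=\sigma_d(\phi_1a). \]
Then $X-\phi_1a$ lies in $M_nA_{d-1}\cap\ker\phi_2$, and by induction $X\in\im\phi_1$.

Finally, let $a\in A_d$ with $\phi_1(a)=0$. Then $\sigma_d(a)v=0$, so $a\in A_{d-1}$ by Lemma \ref{square}(iii), and by induction $a=0$.
\end{proof}

\section{Poincar\'e duality}
\label{duality}

The duality of \cite[Section 3]{CHT} is visible in the same notation.

\begin{theorem}
For $n\geq 2$ and every left $A$-module $N$, there is a natural isomorphism $\Ext_A^k(\Cz,N)\cong\Tor^A_{3-k}(\Cz,N)$.
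\end{theorem}

\begin{proof}
The anti-automorphism of $A$ which fixes each $u_{ij}$ turns $C_*$ into a free resolution $C_*'$ of the trivial right module. Both $\hom_A(C_*,N)$ and $C_*'\otimes_AN$ have the form $N\to M_nN\to M_nN\to N$, with the same outer maps
\[ \xi\mapsto\big((u_{ij}-\delta_{ij})\xi\big)_{i,j}\quad\mbox{and}\quad Y\mapsto\sum_{i,j}(u_{ij}-\delta_{ij})Y_{ij}. \]
The middle maps are $Y\mapsto Y+uY^t$ and $Y\mapsto Y+(u^tY)^t$. As $Y\mapsto uY^t$ and $Y\mapsto(u^tY)^t$ are inverse to each other, the middle maps have the same kernel and the same image.
\end{proof}

For $N=\Cz$ the outer maps are zero and the middle one is $Y\mapsto Y+Y^t$. The homology then has dimensions $1,\binom n2,\binom n2,1$, as found in \cite{CHT}.

\section{$\ell^2$ homology}
\label{ell2}

Let $\mu$ be the Haar trace of $A$ and $\mathcal M$ the von Neumann algebra of its GNS representation. The $\ell^2$ Betti numbers are $\beta^{(2)}_k(A)=\dim_{\mathcal M}\Tor_k^A(\mathcal M,\Cz)$, see \cite{Ky}. By Theorem \ref{main} and the additivity of the dimension \cite[Chapter 6]{Lu}, they vanish for $k\geq4$, and for $k=0,1,2,3$ they are
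\[ 1-r_3,\qquad n^2-r_3-r_2,\qquad n^2-r_2-r_1,\qquad 1-r_1, \]
where $r_i$ is the von Neumann rank of the matrix of $\phi_i$. So Theorem \ref{betti} amounts to $r_1=r_3=1$ and $r_2=n^2-1$.

We obtain these ranks from a moment count, for which we claim no novelty. The idea is borrowed from the treatment of the Temperley--Lieb--Jones category by Popa, Shlyakhtenko and Vaes \cite[Section 9]{PSV}; see also the study of the edge-reversing operator by Brannan and Vergnioux \cite{BV}. We use the following theorem of Banica \cite{Ba}, in the form given in \cite{BC}. For $n\geq2$, the matrix
\[ E_k=\big(\mu(u_{i_1j_1}\cdots u_{i_kj_k})\big)_{i,j} \]
is the orthogonal projection of $(\Cz^n)^{\otimes k}$ onto the subspace with basis $(\xi_\pi)$. Here $\pi$ runs over the non-crossing pairings of $\{1,\dots,k\}$, and $\xi_\pi$ is the sum of the $e_{i_1}\otimes\cdots\otimes e_{i_k}$ whose indices agree on each pair of $\pi$.

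\begin{proof}[Proof of Theorem \ref{betti}]
The matrices of $\phi_1$ and $\phi_3$ are adjoint to each other, and $\phi_3\phi_1$ is multiplication by
\[ \sum_{i,j}(u_{ij}-\delta_{ij})^2=2(n-\chi),\qquad\mbox{where }\chi=\sum_i u_{ii}. \]
The moments $\mu(\chi^k)=\Tr E_k$ count non-crossing pairings, so $\chi$ is semicircular and its law has no atoms. Hence $r_1=r_3=1$.

Since $\theta(e_{ik})=\sum_j u_{ij}e_{kj}$, the matrix $\Theta\in M_{n^2}A$ of $\theta$ is the product of $u\otimes1$ and a permutation matrix, and is therefore unitary. Let $\tau=\Tr\otimes\mu$, and let $\rho$ be the cyclic shift of the tensor factors of $(\Cz^n)^{\otimes k}$. For $k\geq3$, with subscripts read modulo $k$,
\[ \tau(\Theta^k)=\sum_{i_1,\dots,i_k}\mu(u_{i_1i_3}u_{i_2i_4}\cdots u_{i_ki_{k+2}})=\Tr(E_k\rho^2). \]
As $\rho$ permutes the $\xi_\pi$, this is the number of non-crossing pairings invariant under rotation by two steps. For odd $k$ there is none. For even $k\geq4$ there are exactly two, because every non-crossing pairing contains a pair of neighbours, and the rotates of that pair cover all $k$ points. By the spectral theorem, the projection onto $\ker(1+\Theta)$ has trace
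\[ \lim_{L\to\infty}\frac1L\sum_{k=1}^L(-1)^k\tau(\Theta^k)=1. \]
Hence $r_2=n^2-1$.
\end{proof}

For the application of Theorem \ref{betti} to free entropy dimension, to which we have nothing to add, we refer to \cite[Section 4]{CHT}.

\begin{thebibliography}{99}

\bibitem{Ba} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 241--244.

\bibitem{BC} T. Banica, B. Collins, \emph{Integration over compact quantum groups}, Publ. Res. Inst. Math. Sci. 43 (2007), 277--302.

\bibitem{Bi03} J. Bichon, \emph{The representation category of the quantum group of a non-degenerate bilinear form}, Comm. Algebra 31 (2003), 4831--4851.

\bibitem{Bi13} J. Bichon, \emph{Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit}, Compos. Math. 149 (2013), 658--678.

\bibitem{BV} M. Brannan, R. Vergnioux, \emph{Orthogonal free quantum group factors are strongly $1$-bounded}, Adv. Math. 329 (2018), 133--156.

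\bibitem{CHT} B. Collins, J. H\"artel, A. Thom, \emph{Homology of free quantum groups}, C. R. Math. Acad. Sci. Paris 347 (2009), 271--276; arXiv:0903.1686.

\bibitem{HN} E. Habbestad, S. Neshveyev, \emph{Subproduct systems with quantum group symmetry}, J. Noncommut. Geom. 18 (2024); arXiv:2111.10911.

\bibitem{Ha} J. H\"artel, \emph{Reduktionssysteme zur Berechnung einer Aufl\"osung der orthogonalen freien Quantengruppen $A_o(n)$}, doctoral thesis, Universit\"at G\"ottingen, 2008.

\bibitem{Ky} D. Kyed, \emph{$L^2$-homology for compact quantum groups}, Math. Scand. 103 (2008), 111--129.

\bibitem{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem{PSV} S. Popa, D. Shlyakhtenko, S. Vaes, \emph{Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, Int. Math. Res. Not. (2018), 2241--2331.

\bibitem{Ve05} R. Vergnioux, \emph{Orientation of quantum Cayley trees and applications}, J. Reine Angew. Math. 580 (2005), 101--138.

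\bibitem{Ve12} R. Vergnioux, \emph{Paths in quantum Cayley trees and $L^2$-cohomology}, Adv. Math. 229 (2012), 2686--2711.

\bibitem{We} H. Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\bibitem{Zh} J. J. Zhang, \emph{Non-Noetherian regular rings of dimension $2$}, Proc. Amer. Math. Soc. 126 (1998), 1645--1653.

\end{thebibliography}

\end{document}
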